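\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\dinf}{{\mathbb D}_{\infty}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Loewner measures of hedgehogs]{A residue proof that the Loewner measures of hedgehogs are 2-conformal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Herman compacts of an analytic circle diffeomorphism with irrational
rotation number define a Loewner chain and a family of circle maps $(g_t)$.
Biswas proved that the chain has a right-hand derivative at every time, and
that it is driven, up to complex conjugation, by the 2-conformal measures of
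the maps $g_t$. We give a short proof of this theorem and of the formula for
the infinitesimal generator of the evolution. After the chain is reflected in
the unit circle, 2-conformality follows from one change of variable in a
contour integral. No boundary values of Herglotz transforms are used.

\smallskip

\begin{center}
{\em AMS Subject Classification: 37F50}
\end{center}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a holomorphic germ $f(z) = e^{2\pi i\alpha}z + O(z^2)$ with $\alpha$
irrational. P\'erez-Marco \cite{PM} showed that its fixed point lies in
arbitrarily small non-trivial invariant full continua, known as
{\it hedgehogs} when $f$ is not linearizable. Uniformizing the complement of
such a continuum turns $f$ into an analytic circle diffeomorphism. The same
operation can be applied to circle diffeomorphisms, and Biswas \cite{Bis}
discovered that the resulting evolution is governed by conformal measures. The
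purpose of this note is to give an elementary proof of his theorem.

\medskip

\noindent{\bf Notation:} We write $\D$ for the unit disk,
$\dinf = \hat{\C} - \cD$, and $r(\xi) = \overline{\xi}$ for $\xi \in S^1$.
{\it Reflection} means the map $z \mapsto 1/\overline{z}$. Circle
diffeomorphisms preserve orientation, and measures are Borel probability
measures on $S^1$.

\medskip

We recall the objects involved, which come from P\'erez-Marco's construction
\cite{PM} and are normalized as in \cite{Bis}. An analytic circle
diffeomorphism $g$ with irrational rotation number $\alpha$ has an increasing
family of {\it Herman compacts} $(A_t)_{0 \leq t < \epsilon}$, with
$A_0 = S^1$. Each $A_t$ is a continuum containing $S^1$, the map $g$ is
univalent in a neighbourhood of $A_t$, and $g(A_t) = A_t$. The set
$\Omega_t = \dinf - A_t$ is a simply connected domain, and the parameter is
chosen so that there is a conformal map
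$$
\phi_t : \dinf \to \Omega_t, \qquad \phi_t(z) = e^t z + O(1)
\ \hbox{ as } z \to \infty .
$$
The family $(\phi_t)$ is the {\it Loewner chain} of $g$. Put
$\psi_t = \phi_t^{-1}$. The conjugate $g_t = \psi_t \circ g \circ \phi_t$,
defined just outside $S^1$, continues across $S^1$ to an analytic circle
diffeomorphism with rotation number $\alpha$. The maps
$\Phi_t : g \mapsto g_t$ form the semigroup studied in \cite{Bis}.

\medskip

A measure $\mu$ is {\it $2$-conformal} for $g$ if
$\mu(g(E)) = \int_E |g'|^2 d\mu$ for all Borel sets $E \subset S^1$. By a
theorem of Douady and Yoccoz (Theorem \ref{dy} below) there is exactly one such
measure, denoted $\mu_{2,g}$. The Herglotz transform of a measure $\mu$ is
$$
(\HH\mu)(z) = \int_{S^1} \frac{\xi + 1/z}{\xi - 1/z}\, d\mu(\xi),
\qquad z \in \dinf .
$$
We prove the following two statements, which are Theorems 1.1 and 1.2 of
\cite{Bis} (the latter being the case $t = 0$ of Theorem \ref{generator}).

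\begin{theorem}[The Loewner measures] \label{main}
For every $t \in [0,\epsilon)$ the limit
$$
\chi_t(z) = \lim_{h \to 0^+} \frac{(\phi_t^{-1} \circ \phi_{t+h})(z) - z}{h}
$$
exists uniformly on compacts in $\dinf$, and
$\chi_t(z) = z \cdot (\HH r^* \mu_{2,g_t})(z)$.
\end{theorem}

Since $\chi_t$ has a pole at $\infty$, uniformity near that point is understood
after division by $z$.

\begin{theorem}[The infinitesimal generator] \label{generator}
For every $t \in [0,\epsilon)$ there is an annulus $U$ around $S^1$ on which
the maps $g_{t+h}$ are holomorphic for all small $h \geq 0$, and on which
$(g_{t+h} - g_t)/h$ converges locally uniformly as $h \to 0^+$. The limit
$X(g_t)$ is holomorphic in $U$, and
$$
X(g_t) = g_t' \cdot \chi_t - \chi_t \circ g_t \quad \hbox{in } U \cap \dinf .
$$
\end{theorem}

As in \cite{Bis}, we pass to a subsequential limit, differentiate the conjugacy
between the circle maps, and identify the limit through the uniqueness of
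$\mu_{2,g}$. The expression $g'\chi - \chi \circ g$, and the deduction of
Theorem \ref{generator} by reflection and the maximum principle, are also taken
from there. The difference lies in the main step, which is to show that the
limit measure is $2$-conformal. In \cite{Bis} the measure is split into its
absolutely continuous and singular parts. The first is handled by Fatou's
theorem. The second requires Poltoratski's theorem \cite{Pol} on the
distribution of conjugate functions, the absence of atoms, and estimates over
fine partitions of the circle. Here all of this is replaced by the computation
in Proposition \ref{criterion}, which takes place on two fixed circles, one on
each side of $S^1$. We also have no need for the differentiability theory of
Loewner chains or for the semigroup law, since compactness is supplied by the
measures themselves.

\medskip

The exponent $2$ is familiar in Loewner theory. For slits it appears in the
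transformation of capacity under a conformal map (see \cite{LSW}). The
corresponding rule for driving measures was obtained by Viklund and Wang
\cite[\S 9]{VW} in the case of finite energy. Lawler, Viklund, Wang and Wolfram
\cite[\S 5.2]{LVWW} treat more general measures, starting from the Loewner
equation at almost every time and taking a limit along circles that tend to
$S^1$. The argument below applies at every time and involves no such limit. Its
device, representing a measure by a function holomorphic on both sides of the
circle and testing by contour integrals, is classical \cite{Ko}. Cauchy
transforms are used in a related way for the Ruelle--Thurston operator of a
rational map (see \cite{Lev}).

\medskip

Apart from the construction recalled above and the theorem of Douady and
Yoccoz, both of which are needed to state the results, we use only textbook
complex analysis.

\section{Contour integrals of the Herglotz transform}

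For a measure $\nu$ and a point $z$ on {\it either} side of $S^1$, set
$$
H_\nu(z) = \int_{S^1} \frac{z + \xi}{z - \xi}\, d\nu(\xi),
\qquad \chi_\nu(z) = z H_\nu(z).
$$
On $\dinf$ we have $H_\nu = \HH r^*\nu$. Herglotz's theorem states that every
holomorphic function on $\dinf$ with non-negative real part and value $1$ at
$\infty$ equals $H_\nu$ for some measure $\nu$. From the form of the kernel,
\begin{equation} \label{kernel}
H_\nu(1/\overline{z}) = -\overline{H_\nu(z)},
\qquad |H_\nu(z)| \leq \frac{|z| + 1}{\bigl| |z| - 1 \bigr|} .
\end{equation}
By this bound and Montel's theorem, if $\nu_n \to \nu$ weakly then
$H_{\nu_n} \to H_\nu$ uniformly on compacts in $\hat{\C} - S^1$.

\begin{lemma} \label{residue}
Let $W \supset S^1$ be a bounded domain with smooth, positively oriented
boundary, and let $u$ be holomorphic near $\overline{W}$. Then
$$
\int_{\partial W} u(z) \chi_\nu(z)\, dz
= 4\pi i \int_{S^1} \xi^2 u(\xi)\, d\nu(\xi).
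$$
\end{lemma}

\noindent{\bf Proof:} For $\xi \in S^1$, the function
$u(z)\, z(z + \xi)/(z - \xi)$ is holomorphic near $\overline{W}$ except at
$z = \xi$, where its residue is $2\xi^2 u(\xi)$. Apply the residue theorem and
integrate in $\xi$. $\diamond$

\section{A criterion for 2-conformality}

A measure $\nu$ is $2$-conformal for $g$ precisely when
\begin{equation} \label{conformal}
\int_{S^1} v\, d\nu = \int_{S^1} (v \circ g)\, |g'|^2\, d\nu
\end{equation}
for all continuous functions $v$. We need the following case of the main result
of \cite{DY}.

\begin{theorem}[Douady--Yoccoz] \label{dy}
For a $C^2$ circle diffeomorphism $g$ with irrational rotation number, exactly
one probability measure satisfies \eqref{conformal}.
\end{theorem}

\begin{prop} \label{criterion}
Let $V = \{1/\rho < |z| < \rho\}$ with $\rho > 1$, and let $g$ be an analytic
circle diffeomorphism which is univalent and zero-free near $\overline{V}$. Let
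$\nu$ be a measure such that, on $\partial V$, the function
$g'\chi_\nu - \chi_\nu \circ g$ is a uniform limit of functions holomorphic
near $\overline{V}$. Then $\nu$ is $2$-conformal for $g$.
\end{prop}

\noindent{\bf Proof:} By Cauchy's theorem,
$\int_{\partial V} u \cdot (g'\chi_\nu - \chi_\nu \circ g)\, dz = 0$ for every
$u$ holomorphic near $\overline{V}$. Take $u(z) = g(z)^{k-2} g'(z)$ with
$k \in \Z$. Substituting $w = g(z)$, we get
$$
\int_{\partial g(V)} w^{k-2} \chi_\nu(w)\, dw
= \int_{\partial V} g(z)^{k-2} g'(z)^2 \chi_\nu(z)\, dz .
$$
Lemma \ref{residue} evaluates both sides, and gives
$$
\int_{S^1} \xi^k\, d\nu(\xi)
= \int_{S^1} g(\xi)^k \left( \frac{\xi g'(\xi)}{g(\xi)} \right)^2 d\nu(\xi).
$$
On $S^1$ we have $\xi g'(\xi)/g(\xi) = |g'(\xi)|$. So \eqref{conformal} holds
for $v(\xi) = \xi^k$, and by density for all continuous $v$. $\diamond$

\section{A common domain for the maps $g_t$}

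We return to the setting of the Introduction, and check that the domains of the
circle maps do not shrink to $S^1$.

\begin{lemma} \label{annulus}
For each $T < \epsilon$ there is $R > 1$ such that all the maps $g_s$,
$0 \leq s \leq T$, are univalent and zero-free on $U = \{1/R < |z| < R\}$,
commute with reflection, and equal $\psi_s \circ g \circ \phi_s$ on
$U \cap \dinf$.
\end{lemma}

\noindent{\bf Proof:} Let $N \subset \C$ be a connected open neighbourhood of
$A_T$ on which $g$ is holomorphic and injective. Every component of
$N \cap \dinf$ accumulates on $S^1$, where $g$ preserves the two sides, and its
image avoids $S^1$. Hence $g(N \cap \dinf) \subset \dinf$. Since $g$ is
injective and $g(A_s) = A_s$, it follows that
$g(N \cap \Omega_s) \subset \Omega_s$.

The set $E = \hat{\C} - (\D \cup N)$ is compact in $\Omega_T$, so
$|\psi_T| \geq R$ on $E$ for some $R > 1$. The Schwarz lemma applied to
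$\psi_s \circ \phi_T$ gives $|\psi_s| \geq |\psi_T| \geq R$ on $E$. Thus
$\phi_s$ maps $\{1 < |z| < R\}$ into $N \cap \Omega_s$, and
$\psi_s \circ g \circ \phi_s$ maps this annulus univalently into
$\dinf - \{\infty\}$. Reflection extends it to $U$, and the extension is
injective because it is injective on $S^1$ and on each side, and preserves the
sides. $\diamond$

\section{Proofs of main results}

\noindent{\bf Proof of Theorem \ref{main}:} Fix $t < T < \epsilon$. For
$0 < h \leq T - t$, the map $F_h = \psi_t \circ \phi_{t+h}$ sends $\dinf$
univalently into itself, and $F_h(z) = e^h z + O(1)$ at $\infty$. By the
Schwarz lemma $|F_h(z)/z| \geq 1$. Herglotz's theorem therefore applies to
$h^{-1}\log(F_h(z)/z)$, and gives a measure $\nu_h$ with
$$
F_h(z) = z \exp\bigl(h H_{\nu_h}(z)\bigr).
$$
We use this formula to define $F_h$ in $\D$ as well. By \eqref{kernel}, $F_h$
commutes with reflection, and
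\begin{equation} \label{expansion}
\frac{F_h(z) - z}{hz} = H_{\nu_h}(z) + O(h)
\end{equation}
uniformly on compacts in $\hat{\C} - S^1$. It thus suffices to prove that
$\nu_h \to \mu_{2,g_t}$ weakly as $h \to 0$. By weak compactness and Theorem
\ref{dy}, we need only show that if $\nu_h \to \nu$ along a sequence $h \to 0$,
then $\nu$ is $2$-conformal for $g_t$.

\medskip

Take $R$ from Lemma \ref{annulus}, fix $1 < \rho < R$, and put
$V = \{1/\rho < |z| < \rho\}$. For small $h$ we have $|F_h| < R$ on
$\{|z| = \rho\}$, so on this circle
$$
F_h \circ g_{t+h} = \psi_t \circ g \circ \phi_{t+h} = g_t \circ F_h .
$$
The univalent maps $F_h$ tend to the identity locally uniformly in
$\{1 < |z| < \infty\}$, and by Rouch\'e's theorem so do their inverses. Hence
$g_{t+h} \to g_t$ uniformly on $\{|z| = \rho\}$. By reflection, both this
convergence and the relation $F_h \circ g_{t+h} = g_t \circ F_h$ hold on all of
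$\partial V$. Rearranging the relation and using \eqref{expansion}, we find
that along our sequence
\begin{equation} \label{quotient}
\frac{g_{t+h} - g_t}{h}
= \frac{g_t \circ F_h - g_t}{h} - \frac{F_h - \id}{h} \circ g_{t+h}
\ \longrightarrow\ g_t' \chi_\nu - \chi_\nu \circ g_t
\end{equation}
uniformly on $\partial V$; note that $\partial V$ and $g_t(\partial V)$ are
compact in $\C - S^1$. The left-hand side is holomorphic near $\overline{V}$,
so Proposition \ref{criterion} shows that $\nu$ is $2$-conformal for $g_t$.
$\diamond$

\bigskip

\noindent{\bf Proof of Theorem \ref{generator}:} We now know that
$\nu_h \to \mu_{2,g_t}$, so \eqref{quotient} holds as $h \to 0^+$ without
passing to a sequence, with $\chi_\nu = \chi_t$ on $\dinf$. By the maximum
principle the quotients $(g_{t+h} - g_t)/h$ converge uniformly on
$\overline{V}$. Since $\rho \in (1,R)$ is arbitrary, they converge locally
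uniformly on $U = \{1/R < |z| < R\}$ to a holomorphic function, and
\eqref{quotient} identifies this function on each circle $\{|z| = \rho\}$.
$\diamond$

\end{document}
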